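\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{E_\lambda}
\newcommand{\ut}{\underline{t}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Esc}{\operatorname{Esc}}
\newcommand{\edim}{\operatorname{edim}_{\mathrm{hyp}}}
\begin{document}
\title[Dimension and rates of escape]{Dimensions of sets defined by rates of escape for exponential and Eremenko--Lyubich functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, for every exponential function, the escaping points which are not fast escaping form a set of Hausdorff dimension $1$. More generally, we express the dimension of any set defined by rates of escape in terms of annular itineraries. We prove that a set defined by an upper and a lower bound on the rate of escape never has dimension strictly between $1$ and $2$, which answers a question of Bara\'nski and Karpi\'nska. For every function in the Eremenko--Lyubich class, we show that the dimension of the slow escaping set is the eventual hyperbolic dimension.
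\end{abstract}
\maketitle

\section{Introduction}
We study how the size of a set of escaping points depends on the speed at which they escape. Most of our results concern the \emph{exponential family}
$$\E(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\}.$$

The \emph{escaping set} $I(f)$ of a transcendental entire function $f$ consists of the points whose orbits tend to infinity. Let $M(r,f)=\max_{|z|=r}|f(z)|$, and choose $R_*\geq2$ such that $M(r,f)\geq 2r$ for $r\geq R_*$. The \emph{fast escaping set} \cite{BH,RSfast} is
$$A(f)=\{z:\text{for some }\ell\geq0,\ |f^{n+\ell}(z)|\geq M^n(R_*,f)\text{ for all }n\geq1\}.$$
The \emph{slow} and \emph{moderately slow escaping sets} \cite{RSslow} are
\begin{align*}
L(f)&=\{z\in I(f):\log|f^n(z)|=O(n)\},\\
M(f)&=\{z\in I(f):\log\log|f^n(z)|=O(n)\},
\end{align*}
and they satisfy $L(f)\subset M(f)\subset I(f)\setminus A(f)$.

McMullen's construction \cite{McM} gives $\dim_H A(\E)=2$, where $\dim_H$ is Hausdorff dimension. Karpi\'nska and Urba\'nski \cite{KU} found subsets of $I(\E)$ of every dimension in $(1,2)$, and these too lie in $A(\E)$ \cite[Section 7]{Six}. For slower escape, Bergweiler and Peter \cite{BP} considered the \emph{Eremenko--Lyubich class} $\mathcal B$ of transcendental entire functions with a bounded set of singular values. They proved that if $f\in\mathcal B$ and $p_n\to\infty$, then
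$$\Esc(f,(p_n))=\{z\in I(f):|f^n(z)|\leq p_n\text{ for all large }n\}$$
has dimension at least $1$.

Sixsmith \cite{Six} showed that several subsets of $M(\E)$, each defined by two-sided bounds on the rate of escape, have dimension exactly $1$. He noted that the dimension of $L(\E)$ itself was not known. Bara\'nski and Karpi\'nska \cite{BK} extended his results considerably. They studied the sets
$$I_{\underline a}^{\underline b}=\{z:a_n\leq|z_n|\leq b_n\text{ for all large }n\},$$
where $z_0=z$ and $z_n=E_{\lambda_n}(z_{n-1})$ for a sequence $(\lambda_n)$ of non-zero parameters. Among other results, they proved that $\dim_H I_{\underline a}^{\underline b}\leq1$ if $\inf a_n>0$ and
$$\liminf_{n\to\infty}\left(\frac{\log(b_{n+1}/a_{n+1})}{a_1\cdots a_n}\right)^{1/n}=0.$$
Unless we say otherwise, $\lambda_n=\lambda$ for all $n$, so that $z_n=\E^n(z)$.

Our first result needs no prescribed bounds on the rate of escape.

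\begin{theorem}\label{Tmain}
If $\lambda\neq0$, then
$$\dim_H L(\E)=\dim_H M(\E)=\dim_H \big(I(\E)\setminus A(\E)\big)=1.$$
\end{theorem}

This is one case of a formula which also covers the fast escaping set. Write $\mu(r)=M(r,\E)=|\lambda|e^r$. Let $\Phi$ be the continuous function which vanishes on $[0,R_*]$, is affine on $[R_*,\mu(R_*)]$, and satisfies $\Phi(\mu(r))=\Phi(r)+1$ for $r\geq R_*$. The sequence $\Phi(|z_n|)-n$ is non-increasing, so we can define
$$\rho(z)=\lim_{n\to\infty}\big(\Phi(|z_n|)-n\big)\in[-\infty,\infty).$$
Then $\rho(\E(z))=\rho(z)+1$, and $A(\E)=\{z:\rho(z)>-\infty\}$. The function $\rho$ is closely related to the potential of Schleicher and Zimmer \cite{SZ}, and to the levels of $A(f)$ in \cite{RSfast}.

\begin{theorem}\label{Trho}
Suppose that $\lambda\neq0$ and that $X\subset[-\infty,\infty)$ is non-empty. Then, with the convention $\dim_H\{-\infty\}=0$,
$$\dim_H\{z\in I(\E):\rho(z)\in X\}=1+\dim_H X.$$
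\end{theorem}

\begin{corollary}\label{Cab}
Suppose that $\lambda\neq0$ and $0\leq a_n\leq b_n$. Then $I(\E)\cap I_{\underline a}^{\underline b}$ has dimension $2$ if
\begin{equation}\label{crit}
\limsup_{n\to\infty}\big(\Phi(a_n)-n\big)<\liminf_{n\to\infty}\big(\Phi(b_n)-n\big),
\end{equation}
and has dimension at most $1$ otherwise.
\end{corollary}

Bara\'nski and Karpi\'nska asked \cite[Section 2]{BK} whether a set $I_{\underline a}^{\underline b}$ can have dimension in $(1,2)$. They allow arbitrary parameters $\lambda_n$, and orbits which escape only on average. The answer is negative in that generality also; the hypotheses below are weaker than their standing assumptions.

\begin{theorem}\label{Tgap}
Let $(\lambda_n)$ be any sequence in $\C\setminus\{0\}$. Suppose that $a_n\leq b_n$, $\inf a_n>0$ and $(a_1\cdots a_n)^{1/n}\to\infty$. Then either $\dim_H I_{\underline a}^{\underline b}\leq1$ or $\dim_H I_{\underline a}^{\underline b}=2$.
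\end{theorem}

Next we turn to annular itineraries, which were introduced by Rippon and Stallard \cite{RSann}. As in \cite{Six}, fix $R>1$ and set
$$A_0=\{z:|z|<R\},\qquad A_k=\{z:R^k\leq|z|<R^{k+1}\}\quad\text{for }k\geq1.$$
The \emph{annular itinerary} of $z$ is the sequence $\ut(z)=t_0t_1\ldots$ with $z_n\in A_{t_n}$. We write $I_R(\ut)$ for the set of points with itinerary $\ut$, and call $\ut$ \emph{escaping} if $t_n\to\infty$. Put $T_n=t_0+\dots+t_{n-1}$. If $\ut$ and $\ut'$ first differ at index $n$, then we define their distance to be
$$d(\ut,\ut')=|t_n-t_n'|\,R^{-T_n}.$$
The Hausdorff dimension of a set of itineraries is defined in the usual way, with diameters measured by $d$.

We say that $Z\subset I(\E)$ is \emph{defined by rates of escape} if $w\in Z$ whenever there is $z\in Z$ with $\log|w_n|=\log|z_n|+O(1)$ as $n\to\infty$. The following result applies to all such sets.

\begin{theorem}\label{Tfamily}
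Suppose that $\lambda\neq0$, $R>1$ and $Z\subset I(\E)$. Then
$$\dim_H Z\leq1+\dim_H\ut(Z).$$
Equality holds if $Z$ is non-empty and defined by rates of escape.
\end{theorem}

In particular $\dim_H I_R(\ut)\leq1$ for escaping $\ut$, as shown in \cite{Six}. It was also shown there that equality holds if $R$ is large and $\ut$ is non-zero, admissible and slowly growing, and the last condition was removed in \cite{BK}. We give an exact formula, for every $R>1$ and a wider class of itineraries.

\begin{theorem}\label{Tsingle}
Suppose that $\lambda\neq0$, $R>1$, and that $\ut$ is an escaping sequence such that $A_{t_{n+1}}\subset\E(A_{t_n})$ for $n\geq0$, and
\begin{equation}\label{margin}
\limsup_{n\to\infty}\frac{R^{t_{n+1}+1}}{\mu(R^{t_n+1})}<1.
\end{equation}
Define $\tau_n$ by $R^{-2\tau_n}=1-\mu^{-1}(R^{t_{n+1}})/R^{t_n+1}$. Then
$$\dim_H I_R(\ut)=\liminf_{n\to\infty}\frac{T_n-\tau_{n-1}}{T_n+\tau_n}.$$
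This equals $1$ if and only if $\tau_n=o(T_n)$. Every value in $[0,1]$ is attained by some such $\ut$.
\end{theorem}

\begin{remark}
Under the admissibility conditions of \cite{Six} and \cite{BK}, the numbers $\tau_n$ are bounded. If $I_R(\ut)\neq\emptyset$, then $R^{t_{n+1}}<\mu(R^{t_n+1})$ for large $n$. Condition (\ref{margin}) holds as long as $t_{n+1}$ eventually avoids the two largest values permitted by this inequality, and it implies the covering condition for large $n$. We do not have a formula for the remaining itineraries.
\end{remark}

Finally we consider the whole class $\mathcal B$. A \emph{hyperbolic set} is a compact forward invariant set on which some iterate is uniformly expanding. DeZotti and Rempe-Gillen \cite{DR} defined the \emph{eventual hyperbolic dimension}
$$\edim(f)=\lim_{r\to\infty}\sup\{\dim_H K:K\subset\{z:|z|\geq r\}\text{ is a hyperbolic set for }f\}.$$

\begin{theorem}\label{TB}
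Suppose that $f\in\mathcal B$. Then
$$\dim_H L(f)=\dim_H M(f)=\edim(f),$$
and $\dim_H\Esc(f,(p_n))\geq\edim(f)$ whenever $p_n\to\infty$. If, in addition, $f$ has finite order and there are $\alpha,r>0$ such that
\begin{equation}\label{regular}
|zf'(z)/f(z)|\geq|z|^\alpha\quad\text{whenever }|f(z)|\geq r,
\end{equation}
then $\dim_H\big(I(f)\setminus A(f)\big)=\edim(f)$.
\end{theorem}

\begin{remark}
There are $f\in\mathcal B$ with $\edim(f)\in(1,2)$, and others with $\edim(f)=2$ \cite[Theorem 1.2 and Corollary 1.3]{DR}. So the slow escaping set can have dimension greater than $1$. On the other hand, $f(z)=ae^z+be^{-z}$, with $ab\neq0$, satisfies (\ref{regular}) because $f'^2=f^2-4ab$, and $\edim(f)\leq1$ by \cite[Theorem 1.2]{BCW}. In view of \cite{BP}, Theorem~\ref{Tmain} therefore holds for these functions too. We do not determine $\dim_H(I(f)\setminus A(f))$ for all $f\in\mathcal B$.
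\end{remark}

Section~\ref{Spre} contains preliminary results. The lower and upper estimates for exponential functions are given in Sections~\ref{Slow} and~\ref{Sup}, and are combined in Section~\ref{Sdim} to prove Theorems~\ref{Tmain}--\ref{Tsingle}. Section~\ref{SB}, which is independent of these, contains the proof of Theorem~\ref{TB}.

\section{Preliminary lemmas}\label{Spre}
We write $B(a,r)$ for an open disc, and $\mathcal H^s_\infty$ for $s$-dimensional Hausdorff content. The letters $C$ and $c$ denote positive constants which may change from line to line, and which never depend on $n$ or on the member of a cover being estimated. We use without comment the countable stability of Hausdorff dimension, the mass distribution principle and the Borel--Cantelli lemma; see \cite{Fal}. We also use the fact that images and preimages under a non-constant entire function have the same dimension as the original set.

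\begin{lemma}
For $z,z'\in\C$ we have
\begin{equation}\label{forward}
|\E(z)-\E(z')|\leq\max\{|\E(z)|,|\E(z')|\}\,|z-z'|.
\end{equation}
If $\phi$ is a branch of $\E^{-1}$ on the closed right or left half-plane with $0$ removed, then
\begin{equation}\label{backward}
|\phi(w)-\phi(w')|\leq\frac{3|w-w'|}{\min\{|w|,|w'|\}}.
\end{equation}
\end{lemma}
\begin{proof}
For (\ref{forward}), integrate $\E'$ along $[z,z']$. For (\ref{backward}), suppose that $|w|\leq|w'|$, and join $w$ to $w'$ by an arc of a circle about $0$ followed by a radial segment. This path has length at most $(\pi/2+1)|w-w'|$, and $|\phi'|\leq1/|w|$ on it.
\end{proof}

Since $|z_{n+1}|\leq\mu(|z_n|)$, there is $C_0=C_0(\lambda,R)\geq1$ such that the itinerary of every point satisfies $t_{n+1}\leq C_0R^{t_n}$. So if two such itineraries first differ at index $n\geq1$, then
\begin{equation}\label{dsize}
R^{-T_n}\leq d(\ut,\ut')\leq C_0R^{-T_{n-1}}.
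\end{equation}
It follows that $d(\ut,\ut')\leq C_0\big(d(\ut,\ut'')+d(\ut'',\ut')\big)$. Indeed, use (\ref{dsize}) if $\ut''$ differs from $\ut$ before index $n$, and the triangle inequality for the $n$th entries if it does not.

The next lemma is a version of Marstrand's slicing inequality.

\begin{lemma}\label{Lslice}
Let $\mathcal T$ be a non-empty set of itineraries of points, and let $\alpha>0$. Suppose that for each $\ut\in\mathcal T$ there is a set $Y_{\ut}\subset\C$ with $\dim_H Y_{\ut}\geq1$, and that
$$d(\ut,\ut')\leq C|w-w'|^\alpha\quad\text{for }w\in Y_{\ut},\ w'\in Y_{\ut'}.$$
Then $Y=\bigcup Y_{\ut}$ satisfies $\dim_H Y\geq1+\alpha\dim_H\mathcal T$.
\end{lemma}
\begin{proof}
Let $0<s<1$ and $s+\sigma>\dim_H Y$. There are families $\mathcal D_k$, each of at most $2^{k(s+\sigma)}$ discs of radius $2^{-k}$, such that every point of $Y$ is covered by $\mathcal D_k$ for infinitely many $k$. Let $\mathcal T_k$ be the set of $\ut$ for which $Y_{\ut}$ meets at least $2^{ks}$ discs of $\mathcal D_k$. Since $\dim_H Y_{\ut}>s$, each $\ut\in\mathcal T$ lies in infinitely many $\mathcal T_k$.

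If $d(\ut,\ut')>C2^{(1-k)\alpha}$, then no disc of $\mathcal D_k$ meets both $Y_{\ut}$ and $Y_{\ut'}$. So a subset of $\mathcal T_k$ with this separation has at most $2^{k\sigma}$ elements. Taking a maximal one, we cover $\mathcal T_k$ by at most $2^{k\sigma}$ sets of diameter $O(2^{-k\alpha})$. Hence $\dim_H\mathcal T\leq\sigma/\alpha$. Now let $\sigma\to\dim_H Y-s$ and $s\to1$.
\end{proof}

We also need some properties of $\Phi$. It is locally bi-Lipschitz on $[R_*,\infty)$, and $\Phi'(r)\to0$ as $r\to\infty$ because $\Phi'(\mu(r))\mu(r)=\Phi'(r)$ wherever these derivatives exist. With $x=\mu^{-1}(r)$ we obtain
\begin{equation}\label{Phiflat}
\Phi(Cr)-\Phi(r)=\Phi(x+\log C)-\Phi(x)\to0\quad\text{as }r\to\infty.
\end{equation}
For $y\geq0$, let $m_n(y)\geq R_*$ be defined by $\Phi(m_n(y))=y+n$, so that $m_{n+1}(y)=\mu(m_n(y))$. Given $0\leq y<y'$, write $m_n=m_n(y)$ and $\Delta_n=m_n(y')-m_n(y)$. Then $\Delta_{n+1}=m_{n+1}(e^{\Delta_n}-1)$. Hence $\Delta_n$ increases to infinity, and
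\begin{equation}\label{Delta}
\Delta_n\geq\Delta_0m_1\cdots m_n,\qquad\text{while}\quad\Delta_n\leq2^n\Delta_0m_1\cdots m_n\quad\text{if }\Delta_{n-1}\leq1.
\end{equation}

\section{Lower bounds on Hausdorff dimension}\label{Slow}
Our first lower bound is a form of the standard estimate for Cantor sets; compare \cite[Chapter 4]{Fal}. Because of (\ref{forward}), it needs no distortion estimates.

\begin{lemma}\label{Lcount}
For $n\geq0$, let $K_n\subset\{z:|z|\leq b_n\}$ be non-empty and compact, where $b_n\geq2$. Suppose that each point of $K_{n+1}$ has at least $N_n\geq1$ preimages under $\E$ in $K_n$. If $0<s\leq1$ and
\begin{equation}\label{count}
(b_1\cdots b_n/N_n)^s\leq CN_0\cdots N_{n-1}\quad\text{for }n\geq1,
\end{equation}
then $\Lambda=\{z:z_n\in K_n\text{ for }n\geq0\}$ has dimension at least $s$.
\end{lemma}
\begin{proof}
Start from a point of $K_{m+1}$. Choose $N_m$ of its preimages in $K_m$, then $N_{m-1}$ preimages of each of these in $K_{m-1}$, and so on. This gives a set $P_m\subset K_0$ of $N_0\cdots N_m$ points.

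Let $V$ have diameter $\delta\in(0,1)$, let $n\geq1$ be least with $\delta b_1\cdots b_n\geq1$, and let $m\geq n$. By (\ref{forward}), $\E^k(V\cap P_m)$ has diameter at most $\delta b_1\cdots b_k$ for $k\leq n$. Points with the same image differ by a multiple of $2\pi i$. So $\E^n$ is injective on $V\cap P_m$, and each of the $N_{n+1}\cdots N_m$ points of $\E^{n+1}(P_m)$ has at most $\min\{N_n,2\delta b_1\cdots b_n\}$ preimages in $\E^n(V\cap P_m)$. Since $\min\{1,x\}\leq x^s$, we obtain
$$\frac{\#(V\cap P_m)}{\#P_m}\leq\frac{\min\{1,2\delta b_1\cdots b_n/N_n\}}{N_0\cdots N_{n-1}}\leq2C\delta^s.$$
By compactness, a finite open cover of $\Lambda$ covers $P_m$ for all large $m$. Hence $\mathcal H^s_\infty(\Lambda)>0$.
\end{proof}

\begin{corollary}\label{Cone}
For $\lambda\neq0$ and $Q>1$ there is $p>0$ with the following property. If $a_n\geq p$, $a_{n+1}\leq\mu(a_n)$ and $a_n\to\infty$, then
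$$\dim_H\{z:a_n\leq|z_n|\leq Qa_n\text{ for }n\geq0\}\geq1.$$
\end{corollary}
\begin{proof}
Let $K_n=\{z:a_n\leq|z|\leq Qa_n\}$ and $b_n=Qa_n$. The preimages of a point of $K_{n+1}$ are spaced $2\pi$ apart on a line $\Real z=u$, where $0\leq u\leq a_n+\log Q$. This line meets $K_n$ in a segment of length at least $(Q-1)a_n-\log Q$. So for large $p$ we can take $N_n\geq ca_n$. Since $a_n\to\infty$, (\ref{count}) holds for every $s<1$.
\end{proof}

The second lower bound uses McMullen's construction \cite{McM}.

\begin{lemma}\label{Ltwo}
Let $(\lambda_n)$ be any sequence in $\C\setminus\{0\}$, and let $a_n>0$ satisfy $(a_1\cdots a_n)^{1/n}\to\infty$. Let $J_0,J_1,\ldots$ be closed intervals of length at least $2\pi$. Suppose that, for all $n\geq0$ and $x\in J_n$, the number $r=|\lambda_{n+1}|e^x$ is at least $\max\{100,a_{n+1}\}$, and $J_{n+1}$ contains $[r/4,r]$ or $[-r,-r/4]$. Then
$$\dim_H\{z:\Real z_n\in J_n\text{ for }n\geq0\}=2.$$
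\end{lemma}
\begin{proof}
A \emph{box} of level $n$ is a closed square of side $2\pi$, with sides parallel to the axes, whose real parts lie in $J_n$. Its image under $E_{\lambda_{n+1}}$ is an annulus $\{r\leq|w|\leq e^{2\pi}r\}$, with $r$ as in the statement. This annulus contains the rectangles $\pm[r/4,r]\times[r,2r]$. So it contains at least $(r/20)^2$ boxes of level $n+1$ at mutual distance at least $1$. We fix such a collection, and call its members the children of the original box.

Fix a box $Q_0$ of level $0$. Give the space of lines of descent $Q_0,Q_1,\ldots$ the probability measure under which children are equally likely. By compactness, each line of descent is followed by some point, in the sense that $z_n\in Q_n$ for all $n$. Let $\Lambda$ be the set of all such points.

Let $V\subset\Lambda$ have diameter at most $\delta\in(0,1)$. Fix $z\in V$, with boxes $Q_k$, and let $r_k$ be the inner radius of the image of $Q_{k-1}$. Put $\delta_k=\delta e^{2\pi k}r_1\cdots r_k$, and let $n\geq1$ be least with $\delta_n\geq1$. By (\ref{forward}) and induction, every $z'\in V$ follows $Q_0,\ldots,Q_{n-1}$ and satisfies $|z_n'-z_n|\leq\delta_n$. This leaves $O(\delta_n^2)$ possibilities for the $n$th box. So the lines of descent followed by points of $V$ lie in a set of measure at most
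$$C\delta_n^2\prod_{k=1}^n(20/r_k)^2\leq C^n\delta^2.$$
Since $\delta<(a_1\cdots a_{n-1})^{-1}$, this is $O(\delta^{2-\epsilon})$ for each $\epsilon>0$. Hence $\dim_H\Lambda=2$.
\end{proof}

\section{Upper bounds on Hausdorff dimension}\label{Sup}
In this section $(\lambda_n)$ is any sequence in $\C\setminus\{0\}$, and $0<s\leq1$ is fixed. For $S\subset\C$, set
$$\|S\|=\mathcal H^{1+s}_\infty\big((S+2\pi i\Z)\cap\{z:0\leq\Imag z<2\pi\}\big).$$
This is monotone and countably subadditive, and $\|S\|=0$ implies that $\dim_H S\leq1+s$. The summation over inverse branches in part (i) below goes back to Karpi\'nska \cite{Kar} and to Urba\'nski and Zdunik \cite{UZ}; see also \cite{BCW}.

\begin{lemma}\label{Lcover}
For $p_0>0$ there is $C_1=C_1(s,p_0)\geq1$ with the following property. Suppose that $n\geq1$, $p_1,\ldots,p_n\geq p_0$ and $S\subset\C$, and let
$$S'=\{z:z_n\in S,\text{ and }|z_k|\geq p_k\text{ for }1\leq k\leq n\}.$$
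Then:
\begin{enumerate}
\item[(i)] $\|S'\|\leq C_1^n(p_1\cdots p_n)^{-s}\|S\|$;
\item[(ii)] $\|S'\|\leq C_1^n(p_1\cdots p_n)^{-s}w^s$, if $S$ is a vertical strip of width $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subset\{\zeta:|\zeta|\geq p\}$. Applying (\ref{backward}) to the left and right halves of $W$ gives, for any $\lambda\neq0$,
\begin{equation}\label{onestep}
\|\E^{-1}(W)\|\leq4(3/p)^{1+s}\mathcal H^{1+s}_\infty(W).
\end{equation}
Suppose first that $n=1$, and write $p=p_1$. For (i), cut $S\cap\{|\zeta|\geq p\}$ into its parts in the strips $2\pi j\leq\Imag\zeta<2\pi(j+1)$. Each part has content at most $\|S\|$, so (\ref{onestep}) gives
$$\|S'\|\leq C\|S\|\sum_{j\in\Z}\max\{p,2\pi(|j|-1)\}^{-1-s}\leq Cp^{-s}\|S\|.$$
For (ii), the part of $S$ in $\{r\leq|\zeta|\leq2r\}$ has content at most $Crw^s$. To see this, use $O(r/w)$ squares of side $w$ if $w\leq r$, and a single disc otherwise. By (\ref{onestep}), summing over $r=2^jp$ for $j\geq0$ gives $\|S'\|\leq C(w/p)^s$.

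For general $n$, use the case $n=1$ at the last step, and then apply (i) a further $n-1$ times.
\end{proof}

We deduce that, outside a small set, an orbit does not come close to the direction of the imaginary axis infinitely often.

\begin{lemma}\label{Lgood}
Let $K=2/s$. Suppose that $p_n\geq p_0$ and $\sum C_1^n(p_1\cdots p_n)^{-s}<\infty$. Then, apart from a set of dimension at most $1+s$, every $z$ with $|z_n|\geq p_n$ for all $n\geq1$ satisfies
\begin{equation}\label{good}
|\Real z_{n+1}|\geq|z_{n+1}|\,(2+|\Real z_n|)^{-K}
\end{equation}
for all large $n$.
\end{lemma}
\begin{proof}
If (\ref{good}) fails, then $z_n$ lies in
$$S_n=\{\zeta:|\cos(\Imag\zeta+\arg\lambda_{n+1})|<(2+|\Real\zeta|)^{-K}\}.$$
In one period, the part of $S_n$ with $j\leq|\Real\zeta|\leq j+1$ is covered by $O((2+j)^K)$ squares of side $(2+j)^{-K}$. Hence $\|S_n\|\leq C\sum_{j\geq0}(2+j)^{-Ks}\leq C$. The result follows from Lemma~\ref{Lcover}(i) and the Borel--Cantelli lemma.
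\end{proof}

\section{Dimension results}\label{Sdim}
We begin with Theorem~\ref{Tfamily}, since it is used in the proof of Theorem~\ref{Trho}.

\begin{proof}[Proof of Theorem~\ref{Tfamily}]
For the upper bound we may suppose that $\dim_H\ut(Z)<1$. Choose $s\leq1$ and $\epsilon>0$ with $\dim_H\ut(Z)<s-\epsilon$. Let $C_1=C_1(s,1)$, and choose $p\geq1$ with $R^{p\epsilon}\geq C_1$. By countable stability, we may assume that there is $N$ such that $t_0,\ldots,t_{N+1}$ are the same for all points of $Z$, and $t_n\geq p$ for $n\geq N$.

Let $\mathcal U\subset\ut(Z)$ have diameter $\delta>0$, and let $Z_{\mathcal U}$ be the set of points of $Z$ with itinerary in $\mathcal U$. Let $n+1$ be the first index at which the members of $\mathcal U$ do not all agree. Their entries at this index differ by at most $\delta R^{T_{n+1}}$, and this number is at least $1$. So, for $z\in Z_{\mathcal U}$, the number $\Real z_n$ lies in a fixed interval of length $2\delta R^{T_{n+1}}\log R$. Also $|z_k|\geq R^{t_k}$ for $N<k\leq n$. Lemma~\ref{Lcover}(ii) gives $\|\E^N(Z_{\mathcal U})\|\leq CC_1^n\delta^s$. By (\ref{dsize}) we have $\delta\leq CR^{-pn}$, and so
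$$\|\E^N(Z_{\mathcal U})\|\leq C\delta^{s-\epsilon}.$$
If $\mathcal U$ is a single itinerary, then the same lemma, with $w=\log R$ and $n\to\infty$, gives $\|\E^N(Z_{\mathcal U})\|=0$. Summing over covers of $\ut(Z)$, we find that $\|\E^N(Z)\|=0$. Thus $\dim_H Z\leq1+s$, and the upper bound follows.

Now suppose that $Z$ is non-empty and defined by rates of escape. Let $p$ be large. The set $\ut(Z)$ is a countable union of non-empty sets $\mathcal T$, for each of which there is $N$ such that $t_0,\ldots,t_N$ are constant on $\mathcal T$ and $t_n\geq p$ for $n\geq N$. Fix one such set. For $\ut\in\mathcal T$, let
$$Y_{\ut}=\{w:a_n\leq|w_n|\leq R^{1/2}a_n\text{ for }n\geq0\},\qquad\text{where }a_n=R^{t_{N+n}+2}.$$
Then $\E^{-N}(Y_{\ut})\subset Z$. Since $\ut$ is the itinerary of a point and $p$ is large, we have $a_{n+1}\leq R^2\mu(a_n/R)\leq\mu(a_n)$. So $\dim_H Y_{\ut}\geq1$, by Corollary~\ref{Cone}.

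Suppose that $\ut,\ut'\in\mathcal T$ first differ at index $N+n$, and that $w\in Y_{\ut}$ and $w'\in Y_{\ut'}$. By (\ref{forward}),
$$\tfrac12|t_{N+n}-t'_{N+n}|\log R\leq\left|\log\frac{|w_n|}{|w_n'|}\right|\leq|w_{n-1}-w'_{n-1}|\leq R^{T_{N+n}+3n}|w-w'|.$$
Thus $d(\ut,\ut')\leq CR^{3n}|w-w'|$. By (\ref{dsize}), $d(\ut,\ut')\leq CR^{-pn}$, and hence
$$d(\ut,\ut')^{1+3/p}\leq C|w-w'|.$$
Lemma~\ref{Lslice} gives $\dim_H Z\geq1+(1+3/p)^{-1}\dim_H\mathcal T$. To finish, take the supremum over $\mathcal T$ and let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trho}]
Let $Z=\{z\in I(\E):\rho(z)\in X\}$. We use the notation of (\ref{Delta}).

We prove the upper bound first, and may suppose that $\dim_H X<1$. Choose $s<1$ and $\epsilon>0$ with $\dim_H X<s-2\epsilon$, and put $K=2/s$. For large $p$, let $G$ be the set of escaping points for which $u_n=\Real z_n\geq p$ and (\ref{good}) holds, for all $n\geq0$. Apply Lemma~\ref{Lgood} to the iterates of escaping points, with $(p_n)$ a large constant sequence. This shows that every escaping point outside a set of dimension at most $1+s$ has an iterate in $G$.

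Let $z\in G$, and set $v_n=u_n-2K\log u_n$. Since $p$ is large, $v_n\geq u_n/2\geq R_*$, and
$$v_{n+1}\geq\tfrac12u_{n+1}\geq\tfrac12\mu(u_n)(2+u_n)^{-K}\geq\mu(u_n)u_n^{-2K}=\mu(v_n).$$
So $\Phi(v_n)-n$ is non-decreasing, and it is at most $\Phi(|z_n|)-n$. It follows that $y=\rho(z)\geq0$ and $v_n\leq m_n(y)$. On the other hand, $\mu(u_n)=|z_{n+1}|\geq m_{n+1}(y)$. Therefore
\begin{equation}\label{pinch}
m_n(y)\leq\Real z_n\leq m_n(y)+4K\log m_n(y)\quad\text{for }n\geq0.
\end{equation}

Fix an integer $k\geq0$, and let $[y,y']\subset[k,k+1]$ have small length $\delta>0$. Then $\Delta_0$ is comparable to $\delta$. Let $n\geq1$ be least with $\Delta_n>1$, and put $P=m_1\cdots m_n$. Then $m_n(y')\leq3m_n$, and by (\ref{Delta}) we have $1<\Delta_n\leq C2^n\delta P$. If $z\in G$ and $\rho(z)\in[y,y']$, then (\ref{pinch}) shows that $|z_j|\geq m_j$ for all $j$, and that $\Real z_n$ lies in a fixed interval of length $w=\Delta_n+4K\log(3m_n)$. Now
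$$w/P\leq C2^n\delta+CP^{-(1-\epsilon)}\leq C2^n\delta^{1-\epsilon}.$$
Moreover, $\Delta_{n-1}\leq1$ gives $\delta\leq C(m_1\cdots m_{n-1})^{-1}$, and $m_j\geq\mu^j(R_*)$. So any fixed exponential in $n$ is $O(\delta^{-\epsilon})$. By Lemma~\ref{Lcover}(ii),
$$\|\{z\in G:\rho(z)\in[y,y']\}\|\leq C\delta^{s-2\epsilon}.$$
Summing over covers of $(X+N)\cap[k,k+1]$, and then over $k$, we obtain $\|\{z\in G:\rho(z)\in X+N\}\|=0$ for each $N\geq0$. Hence $\dim_H Z\leq1+s$, which proves the upper bound.

For the lower bound, note that $Z$ is defined by rates of escape, by (\ref{Phiflat}). Corollary~\ref{Cone} with $a_n=p+n$ gives escaping points with $\rho=-\infty$. For each large $y$ it also gives a point $z(y)$ such that
$$m_n(y)\leq|\E^n(z(y))|\leq Rm_n(y)\quad\text{for }n\geq0,$$
and then $\rho(z(y))=y$. Taking preimages, we see that $\rho$ attains every real value. So $Z\neq\emptyset$, and by Theorem~\ref{Tfamily} we have $\dim_H Z=1+\dim_H\ut(Z)$.

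Translating $X$ by an integer does not change $\dim_H Z$. By countable stability it is therefore enough to show that $\dim_H\ut(Z)\geq\dim_H X$ when $X\subset[k,k+1]$, with $k$ large, and all the points $z(y)$, $y\in X$, lie in one annulus $A_{t_0}$. Let $y<y'$ be in $X$. The itineraries $\ut,\ut'$ of $z(y),z(y')$ first differ at some index $n\geq1$. Since $m_j\geq R^{t_j-1}$, (\ref{Delta}) gives
$$\Delta_0R^{T_n-t_0-n}\leq\Delta_{n-1}=\log\frac{m_n(y')}{m_n(y)}\leq3|t_n-t_n'|\log R.$$
Thus $y'-y\leq CR^nd(\ut,\ut')$. As $t_j\to\infty$ uniformly in $y$, it follows from (\ref{dsize}) that $y'-y=O(d(\ut,\ut')^{1-\epsilon})$ for each $\epsilon>0$. Hence $\dim_H\ut(Z)\geq\dim_H X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} and Corollary~\ref{Cab}]
Theorem~\ref{Trho} with $X=\{-\infty\}$ gives $\dim_H(I(\E)\setminus A(\E))=1$, and Corollary~\ref{Cone} with $a_n=p+n$ gives $\dim_H L(\E)\geq1$. This proves Theorem~\ref{Tmain}.

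Let $\rho_-$ and $\rho_+$ be the left and right sides of (\ref{crit}). If $\rho_-<\rho(z)<\rho_+$, then $z\in I(\E)\cap I_{\underline a}^{\underline b}$. Conversely, $\rho_-\leq\rho\leq\rho_+$ on this set, so $\rho$ takes at most one value there if (\ref{crit}) fails. Both cases of the corollary now follow from Theorem~\ref{Trho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgap}]
Suppose that $\dim_H I_{\underline a}^{\underline b}>1+s$, where $s>0$. Put $a=\inf a_n$ and $K=2/s$. We apply Lemma~\ref{Lgood} and countable stability, and discard finitely many terms of the sequences. This gives a set $Z$ with $\dim_H Z>1+s$ whose points satisfy $a_n\leq|z_n|\leq b_n$ for all $n\geq1$, and (\ref{good}) for all $n\geq0$.

Let $\Gamma$ be a large constant, depending only on $a$ and $K$, and put $g(x)=\Gamma+K\log(2+|x|)$. Given $z,z'\in Z$ and $n\geq1$, let $u\leq u'$ be the numbers $\Real z_n$ and $\Real z'_n$ in increasing order, and set
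$$J_n=[u+\Gamma,\ u'-g(u')].$$
We say that $z$ and $z'$ are \emph{separated at time $n$} if this is an interval of length at least $2\pi$.

We claim that some pair is separated at some time. If not, then for each $n$ any two elements $u,u'$ of $U_n=\{\Real z_n:z\in Z\}$ satisfy
$$|u-u'|\leq C+K\log\big(2+\max\{|u|,|u'|\}\big).$$
It follows that $U_n$ lies in an interval of length $Cp_n$, where $p_n=\max\{a,\inf_{u\in U_n}|u|\}$. Since $|z_n|\geq p_n$ on $Z$, Lemma~\ref{Lcover}(ii) gives
$$\|Z\|\leq CC_1^n(a_1\cdots a_{n-1})^{-s}\to0.$$
This contradiction proves the claim.

Suppose, then, that $z$ and $z'$ are separated at time $n$, with $\Real z_n<\Real z_n'$. Write $v=\Real z_{n+1}$ and $v'=\Real z'_{n+1}$. Let $x\in J_n$ and $r=|\lambda_{n+1}|e^x$. By the definition of $J_n$, and by (\ref{good}) for $z'$,
$$e^\Gamma\max\{|v|,a_{n+1}\}\leq e^\Gamma|z_{n+1}|\leq r\leq e^{-\Gamma}|z'_{n+1}|(2+|\Real z_n'|)^{-K}\leq e^{-\Gamma}|v'|.$$
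In particular $r\geq ae^\Gamma$. So, if $\Gamma$ is large enough, then
$$r\geq100,\qquad|v|+g(v)\leq r/4,\qquad|v'|-g(v')\geq r.$$
The interval $J_{n+1}$ is obtained from the interval with endpoints $v$ and $v'$ by removing a length of at most $g(v)$ at the first endpoint and at most $g(v')$ at the second. It therefore contains $[r/4,r]$ if $v'>0$, and $[-r,-r/4]$ if $v'<0$. In particular, $z$ and $z'$ are separated at time $n+1$.

By induction, the intervals $J_n,J_{n+1},\ldots$ satisfy the hypotheses of Lemma~\ref{Ltwo}, after a shift of indices. So the points $w$ with $\Real w_k\in J_k$ for all $k\geq n$ form a set of dimension $2$. For these points $|w_{k+1}|$ lies between $|z_{k+1}|$ and $|z'_{k+1}|$, and hence in $[a_{k+1},b_{k+1}]$. Thus $\dim_H I_{\underline a}^{\underline b}=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsingle}]
By the covering condition, $\E^N$ maps $I_R(\ut)$ onto $I_R(t_Nt_{N+1}\ldots)$. So we may discard finitely many terms, and assume that all statements made for large $n$ hold for $n\geq0$. Put
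$$b_n=R^{t_n+1},\qquad\eta_n=R^{-2\tau_n},\qquad\ell_n=b_n\sqrt{\eta_n},\qquad x_n=(1-\eta_n)b_n>0.$$
Then $\E(z)\in A_{t_{n+1}}$ if and only if $x_n\leq\Real z<x_n+\log R$. By (\ref{margin}), there is $c_0>0$ such that $x_n+\log R\leq b_n-2c_0$. In particular $\eta_nb_n\geq\log R$, so $\ell_n\to\infty$ and $0<\tau_n\leq t_n/2+O(1)$.

If $\eta_n\geq1/2$, then $\tau_n=O(1)$. Otherwise $t_{n+1}\geq cR^{t_n}$. In both cases $\tau_n=o(t_{n+1})$. Since also $n=o(T_n)$, we have
\begin{equation}\label{logs}
\begin{aligned}
\log_R(\ell_0\cdots\ell_{n-1})&=T_n-\tau_{n-1}+o(T_n),\\
\log_R(b_1\cdots b_n/\ell_n)&=T_n+\tau_n+o(T_n).
\end{aligned}
\end{equation}

For the lower bound, let $K_n=\{z:R^{t_n}\leq|z|\leq b_n-c_0\}$. If $x_n\leq u\leq x_n+\log R$, then $b_n-c_0-u\geq c\eta_nb_n$. The line $\Real z=u$ meets $K_n$ in a segment of length at least $\sqrt{(b_n-c_0)^2-u^2}$ if $u\geq R^{t_n}$, and of length at least $b_n-c_0-R^{t_n}$ otherwise. Both lengths are at least $c\ell_n$. So Lemma~\ref{Lcount} applies with $N_n\geq c\ell_n$, and (\ref{logs}) gives the required lower bound.

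For the upper bound, note that if $z\in I_R(\ut)$, then $x_n\leq\Real z_n\leq x_n+\log R$ and $|\Imag z_n|\leq(b_n^2-x_n^2)^{1/2}\leq2\ell_n$. Fix a branch $\phi$ of $\E^{-1}$ on the right half-plane. Then $z_k=\phi(z_{k+1})+2\pi ij_k$, where $|j_k|\leq C\ell_k$. The values of $j_0,\ldots,j_{n-1}$ divide $I_R(\ut)$ into at most $C^n\ell_0\cdots\ell_{n-1}$ sets. By (\ref{backward}), each of these has diameter at most $C^n\ell_n/(b_1\cdots b_n)$. Together with (\ref{logs}), this proves the formula. Since $\tau_n>0$, the lower limit equals $1$ exactly when $\tau_n=o(T_n)$.

Finally, fix $\gamma\geq0$. Take $t_0$ large and $t_1=\lfloor R^{t_0}/(2\log R)\rfloor$. For $n\geq1$, let $t_{n+1}$ be the largest integer for which $\eta_n\geq\frac12R^{-2\gamma t_{n-1}}$. The possible values of $\eta_n$ are spaced $(\log R)/b_n$ apart. By induction, $t_{n+1}\geq cR^{t_n}$ and $\tau_n=\gamma t_{n-1}+O(1)$. Also $\eta_nb_n$ is large and tends to infinity, so the hypotheses of the theorem hold. As $T_n\sim t_{n-1}$, the dimension is $1/(1+\gamma)$. Requiring instead that $\eta_n\geq R^{-t_n/2}$ gives $\tau_n/T_n\to\infty$, and dimension $0$.
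\end{proof}

\section{Slow escape in the Eremenko--Lyubich class}\label{SB}
Let $f\in\mathcal B$, and write $H(x)=\{\zeta:\Real\zeta>x\}$. We use the logarithmic change of variable of \cite[Section 2]{EL}. For some $x_0>0$ there is a $2\pi i$-periodic map $F$ from $\{\zeta:|f(e^\zeta)|>e^{x_0}\}$ to $H(x_0)$ such that $\exp\circ F=f\circ\exp$. On each component of its domain, $\exp$ is injective and $F$ is a conformal map onto $H(x_0)$. By \cite[Lemma 1]{EL} and Koebe's theorem, every inverse branch $\phi$ of $F$ satisfies
\begin{equation}\label{EL}
|\phi'(w)|\leq\frac{\kappa}{\Real w}\quad\text{and}\quad\left|\frac{\phi''(w)}{\phi'(w)}\right|\leq\frac{\kappa}{\Real w}\qquad\text{for }w\in H(2x_0),
\end{equation}
where $\kappa=8\pi$. Throughout this section, $x$ is sufficiently large.

Let $D$ be a closed disc of radius $5$. A \emph{branch of length $n$ above $x$} on $D$ is a map $\psi=\phi_1\circ\dots\circ\phi_n\circ T$, where the $\phi_j$ are inverse branches of $F$, $T$ is a translation by an element of $2\pi i\Z$, and all the successive images $T(D),\phi_nT(D),\ldots,\psi(D)$ lie in $H(x)$. Compositions of branches are branches. By (\ref{EL}), $|\psi'|\leq2^{-n}$, and $\log\psi'$ varies by at most $1/10$ on $D$. In particular,
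\begin{equation}\label{colip}
|\psi(v)-\psi(v')|\geq\tfrac12|v-v'|\inf_D|\psi'|\quad\text{for }v,v'\in D.
\end{equation}

For $0<s\leq2$, an \emph{$s$-system above $x$} is a disc $D$ together with a finite family $\Psi$ of branches above $x$, of equal length, which map $D$ to disjoint subsets of $D$ and satisfy $\sum_{\psi\in\Psi}\inf_D|\psi'|^s\geq1$. The limit set of an $s$-system has dimension at least $s$, by the standard lower bound for iterated function systems \cite[Chapter 9]{Fal}. The forward orbit of its image under $\exp$ is a hyperbolic set for $f$ in $\{z:|z|\geq e^x\}$. So if there are $s$-systems above every $x$, then $\edim(f)\geq s$.

For a point $\zeta$, write $\zeta_n=F^n(\zeta)$ and $\xi_n=\Real\zeta_n=\log|f^n(e^\zeta)|$.

\begin{lemma}\label{Lsystem}
For $0<s<s'<2$ there is $\epsilon>0$ such that the following holds for all large $x$. Suppose that $\dim_H Z>s'$, and that each $\zeta\in Z$ satisfies $\xi_n>x$ for $n\geq0$ and
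\begin{equation}\label{times}
\liminf_{n\to\infty}\frac{\log\xi_n}{\min\{\xi_{n-1},\ \log|(F^n)'(\zeta)|\}}<\epsilon.
\end{equation}
Then there is an $s$-system above $x/2$.
\end{lemma}
\begin{proof}
Choose $\epsilon$ so small that $4\kappa^2\epsilon\leq1$ and $\theta s'>s$, where
$$\theta=\frac{1-(\kappa+1)\epsilon}{1+\kappa\epsilon}.$$
Condition (\ref{times}) is unchanged if $\zeta$ is replaced by an iterate, and every orbit has a point whose real part is within $1$ of $\inf_n\xi_n$. So, by countable stability, we may assume that $\xi_n\geq\xi_0-1$ for all $n$ and all $\zeta\in Z$, and that $Z\subset B(w,1)$ for some $w\in H(x)$. Let $D=\overline{B(w,5)}$. Let $\Psi_n$ be the countable set of branches of length $n$ above $x/2$ which map $D$ into itself.

Take $\zeta\in Z$, and $n\geq2$ for which the quotient in (\ref{times}) is less than $\epsilon$. Put $\Lambda=|(F^n)'(\zeta)|$, and let $\phi_j$ be the inverse branch of $F$ taking $\zeta_j$ to $\zeta_{j-1}$. Choose $T$ with $|\Imag(T(w)-\zeta_n)|\leq\pi$, and let $V$ be the convex hull of $T(D)\cup\{\zeta_n\}$. Then $V$ lies in a rectangle of height $10$ with real parts in $[x-5,\xi_n+7]$. So $V$ has diameter at most $2\xi_n$, and $\int|dv|/\Real v\leq\log\xi_n$ along every segment in $V$.

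We now apply (\ref{EL}) at each step. First, $\log|\phi_n'|$ varies by at most $\kappa\log\xi_n$ on $V$, and
$$\phi_n(V)\subset B(\zeta_{n-1},\kappa\epsilon\xi_{n-1})\subset H(\xi_{n-1}/2).$$
Next, $\phi_{n-1}$ maps this disc into $B(\zeta_{n-2},1/2)$, and on this disc $\log|\phi_{n-1}'|$ is within $1/2$ of its value at the centre. Each remaining map at least halves distances, and together they change the logarithm of the derivative by at most $1/10$. Hence $h=\phi_1\circ\dots\circ\phi_n$ maps $V$ into $B(\zeta,1)$, and $\psi=h\circ T$ belongs to $\Psi_n$. Since $\xi_n\leq\Lambda^\epsilon$, we also have
$$e^{-1}\Lambda^{-1-\kappa\epsilon}\leq|h'|\leq e\Lambda^{-1+\kappa\epsilon}\quad\text{on }V.$$
Therefore
$$|\zeta-\psi(w)|\leq2e\Lambda^{-1+(\kappa+1)\epsilon}<15|\psi'(w)|^\theta.$$

Thus every point of $Z$ lies in a disc $B(\psi(w),15|\psi'(w)|^\theta)$, with $\psi\in\Psi_n$, for infinitely many $n$. As $\dim_H Z>s'$, it follows that
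$$\sum_n\sum_{\psi\in\Psi_n}|\psi'(w)|^{\theta s'}=\infty.$$
Since $|\psi'(w)|\leq2^{-n}$ and $\theta s'>s$, there is $n$ with $\sum_{\psi\in\Psi_n}|\psi'(w)|^s>8$. Split $\Psi_n$ into two classes according to the parity of $T(0)/2\pi i$. Within a class the discs $T(D)$ are equal or disjoint, so distinct branches have disjoint images. A finite subset of one of the classes is the required system.
\end{proof}

The idea of passing slowly from one iterated function system to the next, which is used in the following lemma, comes from \cite{BP}.

\begin{lemma}\label{Ljoin}
If there is an $s$-system above every $x$, then $\dim_H\Esc(f,(p_n))\geq s$ whenever $p_n\to\infty$.
\end{lemma}
\begin{proof}
We first show that if $D,D'\subset H(x)$ are closed discs of radius $5$, then some branch above $x$ maps $D'$ into $D$. Let the centres be $w$ and $w'$. By inserting intermediate discs, we may assume that $\Real w'\leq2\Real w$. Fix an inverse branch $\phi$ of $F$, and consider the points $\phi(w'+2\pi ik)$, $k\in\Z$. By (\ref{EL}), consecutive points are at distance at most $1/2$, and one of them has real part at most $\kappa\log\Real w'+O(1)\leq\Real w$. Their exponentials are distinct solutions of $f(z)=e^{w'}$, so their real parts tend to infinity. Hence one of them has real part within $1/2$ of $\Real w$. After adding a multiple of $2\pi i$ to $\phi$, this point is within $\pi+1/2$ of $w$. Then (\ref{EL}) shows that $\phi(D'+2\pi ik)\subset D$.

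Now let $x_j$ increase to infinity, let $(D_j,\Psi_j)$ be an $s$-system above $x_j$, and let $\chi_j$ be a branch above $x_j$ mapping $D_{j+1}$ into $D_j$. Consider the infinite compositions which consist, reading from the left, of $n_1$ maps from $\Psi_1$, then $\chi_1$, then $n_2$ maps from $\Psi_2$, then $\chi_2$, and so on. Let $Y$ be the set of their limit points. Choose $n_j$ so large that, for $n\geq n_j$, $\log p_n$ exceeds the real parts of all the successive images associated with $\chi_j$ and the members of $\Psi_{j+1}$. Then $\exp Y\subset\Esc(f,(p_n))$.

Define a probability measure $\nu$ on $Y$ by choosing the maps independently, giving $\psi\in\Psi_j$ probability proportional to $\inf|\psi'|^s$. This probability is at most $\inf|\psi'|^s$. Let $\omega$ be an initial composition whose next map is to be chosen from $\Psi_j$. Then
$$\nu(\omega(D_j))\leq B_j\inf_{D_j}|\omega'|^s,\qquad\text{where }B_j=\prod_{i<j}\inf|\chi_i'|^{-s}.$$
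By (\ref{colip}), the sets $\omega\psi(D_j)$, $\psi\in\Psi_j$, are at mutual distance at least $g_j\inf|\omega'|$, where $g_j\in(0,1)$ depends only on $\Psi_j$. Neither $B_j$ nor $g_j$ depends on the $n_i$. So we may also assume that $B_jg_j^{-s}\leq2^{n_{j-1}/j}$ for $j\geq2$. In particular, $\nu$ has no atoms.

Let $V\subset Y$ have diameter $\delta>0$, and let $\omega$ be the longest initial composition common to all its points. Then $g_j\inf|\omega'|\leq\delta$, so $\nu(V)\leq B_jg_j^{-s}\delta^s$. If $j\geq2$, then $\delta\leq10\cdot2^{-n_{j-1}}$, and so $\nu(V)\leq(10/\delta)^{1/j}\delta^s$. Hence $\nu(V)=O(\delta^{s-\epsilon})$ for each $\epsilon>0$, and $\dim_H Y\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Let $0<s<s'<\edim(f)$. For each large $x$ there is a hyperbolic set in $\{z:|z|>e^x\}$ of dimension greater than $s'$. For the logarithm of a point of this set, $(\xi_n)$ is bounded. So $\xi_n\leq2\xi_{n-1}$ infinitely often, and (\ref{times}) holds if $x$ is large. Lemmas~\ref{Lsystem} and~\ref{Ljoin} give $\dim_H\Esc(f,(p_n))\geq s$. Thus $\dim_H\Esc(f,(p_n))\geq\edim(f)$. Taking $p_n=n$, we obtain the same lower bound for $L(f)$, $M(f)$ and $I(f)\setminus A(f)$.

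Now let $S$ be $M(f)$, or let $S$ be $I(f)\setminus A(f)$ under the additional hypotheses. We show that if $e^\zeta\in S$ and $\xi_n>x$ for all $n$, then the lower limit in (\ref{times}) is zero.

Suppose that $S=M(f)$. Then $\log\xi_n=O(n)$, so $\xi_n/\xi_{n-1}$ is bounded along a subsequence, and along it $\log\xi_n/\xi_{n-1}\to0$. Also, by (\ref{EL}),
$$\frac1n\log|(F^n)'(\zeta)|\geq\frac1n\sum_{k=1}^n\log\frac{\xi_k}{\kappa}\to\infty.$$
This proves the assertion for $M(f)$.

Suppose that $S=I(f)\setminus A(f)$. By (\ref{regular}) we have $\log|(F^n)'(\zeta)|\geq\alpha\xi_{n-1}$, so it suffices to show that $\liminf\log\xi_n/\xi_{n-1}=0$. Choose $\sigma$ such that $\log M(e^y,f)\leq e^{\sigma y}$ for large $y$. If $\xi_n\geq e^{\beta\xi_{n-1}}$ for some $\beta\in(0,\sigma)$ and all large $n$, then $y_n=\beta\xi_n/(2\sigma)$ satisfies
$$\xi_n\geq y_n\geq e^{\sigma y_{n-1}}\geq\log M(e^{y_{n-1}},f)\quad\text{for large }n.$$
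This implies that $e^\zeta\in A(f)$, which is a contradiction.

Finally, let $0<s<s'<\dim_H S$. The set $S$ is forward invariant and its points escape. So, for each $x$, the points of $S$ whose whole orbit lies in $\{z:|z|>e^x\}$ form a set of dimension $\dim_H S$. By Lemma~\ref{Lsystem} there are $s$-systems above every $x$, and so $\edim(f)\geq s$. Hence $\dim_H S\leq\edim(f)$, which completes the proof.
\end{proof}

\end{document}
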